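\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sent}{\mathcal{S}}
\newcommand{\Seq}{\mathcal{S}_{\rm eq}}
\begin{document}

\title{Sharp limits on the growth of entropy in viscous Bianchi cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entropy the dominant energy condition allows a homogeneous universe to gain, without assuming a power-law metric or a law of dissipation. In Bianchi type I, with a linear equation of state, the entropy can increase at most by an explicit and optimal factor fixed by the initial shear. For trace-free matter, with arbitrary anisotropic stress and heat flux, the entropy of a comoving volume $V$ is at most a constant times $V^\kappa$. Here $\kappa=0$ in types I and VII$_0$, $\kappa=1/10$ in type II, and $\kappa=1/4$ in types VI$_0$ and VIII. Radiation with positive shear viscosity shows that these exponents cannot be lowered. This extends the obstruction found for the Kasner metric by Cataldo and del Campo [Phys. Rev. D {\bf 61}, 128301 (2000)], and shows in which of these geometries it fails.

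\medskip
PACS number(s): 98.80.Jk, 04.40.Nr, 05.70.Ln
\end{abstract}
\maketitle

Cataldo and del Campo~\cite{CdC} examined the viscous universes of Ref.~\cite{BP1}, whose metric is
\be\label{kasner}
ds^2=-dt^2+t^{2p_1}dx^2+t^{2p_2}dy^2+t^{2p_3}dz^2 .
\en
In units $8\pi G=1$, an anisotropic model of this form has shear viscosity $\eta=(1-\sum p_i)/2t$. They found that the dominant energy condition (DEC) requires $\sum p_i\ge1$, so that $\eta$ cannot be positive. Brevik and Pettersen~\cite{BP2} agreed with the conclusion, and noted that their analysis does not cover the general metric of type I. Later papers treated the Kasner form with causal bulk viscosity~\cite{MH} and in scalar-tensor gravity~\cite{CdCS}.

Limits on the damping of shear, and estimates of the entropy that it releases in type I, go back to Refs.~\cite{Stewart,BM,Vishniac}. For curved sections, Calogero and Heinzle~\cite{CH1,CH2} analyzed type I and the locally rotationally symmetric models of types II and IX when the stress is a function of the metric, which excludes viscosity. For massless collisionless particles there are stability theorems near special solutions of types I, II and VI$_0$~\cite{LNT,Barzegar,BV}. To our knowledge, optimal bounds valid for all initial data and all stresses allowed by the DEC have not been given. We obtain such bounds here.

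Consider a smooth solution of Einstein's equations, without cosmological constant, of the form
\be\label{metric}
ds^2=-dt^2+g_{ij}(t)\,\omega^i\omega^j ,
\en
where the $\omega^i$ are invariant forms of Bianchi type I, II, VI$_0$, VII$_0$ or VIII. The matrix $g_{ij}$ need not be diagonal. Put $V=\sqrt{\det g}$ and $\theta=\dot V/V$, and let $\sigma$ be the shear tensor. Observers normal to the sections measure an energy density $\rho>0$, an energy flux $j$, and a stress matrix $T$ with mean pressure $P=\frac13\tr T$. We use the DEC only through
\be\label{dec}
|j|\le\rho,\qquad -\rho\le T\le\rho ,
\en
the second condition referring to the eigenvalues. We suppose that $\theta(t_0)>0$, and all statements concern the times $t\ge t_0$ at which the solution exists.

Let $P=w\rho$ with constant $0\le w<1$. Our only assumption about the entropy $\Sent$ of a comoving cell is that it does not exceed the equilibrium value for the same energy density. In suitable units,
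\be\label{maxent}
\Sent\le\Seq\equiv\rho^{1/(1+w)}\,V .
\en
Equality holds for a comoving Eckart fluid at zero chemical potential. The inequality holds for the corresponding Israel--Stewart fluid and, with $w=1/3$, for any gas of massless bosons or fermions. If a particle number is conserved, the equilibrium entropy per particle is an increasing function of $\Seq$, so the bounds below control it as well.

Our first result concerns type I. Define $\Sigma\in[0,1)$ by $\Sigma^2=3|\sigma|^2/2\theta^2$, where $|\sigma|^2=\tr\sigma^2$. Then, for any anisotropic stress obeying (\ref{dec}),
\be\label{resA}
\Seq(t)\le f\big(\Sigma(t_0)\big)\,\Seq(t_0),\qquad
\ln f(\Sigma)=\frac{2\mu}{1+w}\int_0^\Sigma\frac{v\,dv}{(1-v^2)(v+\mu)} .
\en
Here $\mu=2\sqrt{w^2+1/3}\,/(1-w)$ for $w\le1/3$, and $\mu=2$ for $w\ge1/3$. No smaller function can replace $f$. For radiation,
\be
f(\Sigma)=\frac{(1+\Sigma/2)^2}{(1-\Sigma)^{1/2}(1+\Sigma)^{3/2}} .
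\en
If, in addition, $\Sent$ is positive and nondecreasing, then $\int\theta\Sigma^2dt$ is finite. This excludes every anisotropic metric (\ref{kasner}), whatever the theory of dissipation.

Our second and main result concerns all five types. Let the energy-momentum tensor be trace-free, that is, $w=1/3$. This is the conformal case, in which the bulk viscosity vanishes. Then
\be\label{resB}
\begin{array}{lll}
\rho\le C\,V^{-4/3},\quad&\Sent\le C&\quad\text{in types I and VII}_0,\\[2pt]
\rho\le C\,V^{-6/5},&\Sent\le C\,V^{1/10}&\quad\text{in type II},\\[2pt]
\rho\le C\,V^{-1},&\Sent\le C\,V^{1/4}&\quad\text{in types VI}_0\text{ and VIII}.
\end{array}
\en
The constant $C$ depends only on the metric and its first time derivative at $t_0$, and not on the matter model. All the exponents are optimal, even among comoving Eckart fluids with $\eta>0$. The bounds on $\Sent$ follow from those on $\rho$ through (\ref{maxent}).

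To prove these statements, we write the field equations in an invariant orthonormal frame that is parallel along the normals~\cite{WE}. Let $k=\sigma+\theta/3$ be the expansion matrix, and let $N$ be the symmetric matrix of structure constants. Multiples of the identity are written as scalars. The curvature of the sections is
\be\label{ricci}
\Ric=2N^2-(\tr N)N+R,\qquad R=\tfrac12(\tr N)^2-\tr N^2 ,
\en
and $R\le0$ for our five types. The constraints are
\be\label{con}
\theta^2-\tr k^2+R=2\rho,\qquad j_\alpha=\pm\,\epsilon_{\alpha\beta\gamma}(Nk)_{\beta\gamma},
\en
where the sign is conventional. The evolution equations are
\begin{align}
\dot k+\theta k&=-\Ric+T+\tfrac12(\rho-3P),\label{kdot}\\
\dot N+\theta N&=kN+Nk,\label{Ndot}\\
\dot\rho+\theta\rho&=-\tr(Tk).\label{rhodot}
\end{align}
The trace of (\ref{kdot}) gives $\ddot V/V=\dot\theta+\theta^2=\frac32(\rho-P)-R\ge0$, so $\theta$ stays positive. Together with (\ref{con}) it gives $\dot\theta=-\tr k^2-\frac12(\rho+3P)<0$. The first constraint may be written as
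\be\label{fried}
\tfrac23\theta^2=|\sigma|^2+2\rho-R .
\en
Hence $\rho\le\theta^2/3$, and the eigenvalues of $k$ lie in $[-\theta/3,\theta]$. Below, $C$ and $\delta$ denote positive constants that may change from line to line.

We begin with type I, where $\rho=\theta^2(1-\Sigma^2)/3$ and $\dot\sigma+\theta\sigma=\Pi\equiv T-P$. Eckart's law $\Pi=-2\eta\sigma$ gives, for any mean pressure,
\be
\frac{d}{dt}\ln\Sigma=-2\eta-\frac{3(\rho-P)}{2\theta}.
\en
Thus a constant $\Sigma>0$ is incompatible with $\eta>0$ and $P\le\rho$. This elementary identity, implicit in Ref.~\cite{BK}, recovers the result of Ref.~\cite{CdC}.

Now let $\Pi$ be arbitrary. The eigenvalues of $T/\rho$ lie in the polygon cut from $[-1,1]^3$ by the condition that they add up to $3w$. The convex function $|\Pi|$ is largest at the vertices. These are the permutations of $(1,-1,3w)$ if $w\le1/3$, and of $(1,1,3w-2)$ if $w\ge1/3$. In both cases the maximum is $\sqrt{3/2}\,(1-w)\mu\rho$. We can therefore write
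\be
\tr(\Pi\sigma)=-c\,(1-w)\,\mu\rho\,\theta\Sigma,\qquad |c(t)|\le1 .
\en
Equations (\ref{kdot}) and (\ref{rhodot}) become
\be\label{typeI}
\frac{d\Sigma^2}{dt}=-(1-w)\,\theta\,(1-\Sigma^2)\,\Sigma\,(\Sigma+c\mu),\qquad
\frac{d}{dt}\ln\Seq=\frac{1-w}{1+w}\,c\mu\,\theta\Sigma .
\en
Since $\ln f$ is a continuously differentiable function of $\Sigma^2$, it follows that
\be\label{monoI}
\frac{d}{dt}\ln\big[f(\Sigma)\Seq\big]=-\frac{1-w}{1+w}\,\frac{(1-c)\,\mu\,\theta\Sigma^2}{\Sigma+\mu}\le0 .
\en
As $f\ge1$, this proves (\ref{resA}).

To see that $f$ is optimal, choose $\sigma(t_0)$ to be a negative multiple of the stress $\Pi$ at a vertex. Eckart's law preserves the direction of $\sigma$. By a choice of $\eta(t)\ge0$ we can then realize any smooth $c(t)\in[0,1]$ while $\Sigma>0$, and the DEC holds by convexity. With $c=1$, the product $f\Seq$ is constant and (\ref{typeI}) drives $\Sigma$ to zero. We keep $c=1$ until $\Sigma$ is as small as we wish, and then lower $c$ smoothly to zero. The entropy never decreases, and its total gain is arbitrarily close to the factor $f(\Sigma(t_0))$.

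For the last assertion about type I, note that $d\ln(\theta^2V^{1+w})/dt=-(1-w)\theta\Sigma^2$, as in Ref.~\cite{CH1}. On the other hand, $\theta^2V^{1+w}\ge3\Sent^{1+w}\ge3\Sent(t_0)^{1+w}>0$. Hence $\int\theta\Sigma^2dt$ is finite, whereas it diverges for an expanding anisotropic metric (\ref{kasner}).

We turn to the curved types, and from now on $\tr T=\rho$. Our method is to find a combination $X$ of expansion rates, comparable with $\theta$, that obeys a Riccati inequality for every allowed stress. In types II and VI$_0$ the resulting monotone quantities are modeled on those known for perfect fluids~\cite{WE,HU}.

Up to an overall sign, $N$ has a unit eigenvector $e_1$ with eigenvalue $-\nu\le0$, and its block $N_\perp$ on the orthogonal plane has eigenvalues $m\pm|n|$, where
\be
\begin{array}{ll}
\text{II}:\ \nu=0,\ m=|n|>0;\qquad&\text{VI}_0:\ \nu=0,\ |m|<|n|;\\[2pt]
\text{VII}_0:\ \nu=0,\ m>|n|;&\text{VIII}:\ \nu>0,\ m>|n|.
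\end{array}
\en
We identify a trace-free symmetric $2\times2$ matrix with its first row, a two-component vector. Let $n$, $s$ and $\pi$ be the trace-free parts of the blocks of $N$, $k$ and $T$ on this plane. Put
\be
H=k_{11},\qquad K=\theta-H,\qquad\tau=(k_{12},k_{13}),\qquad P_1=T_{11}.
\en
Then $-R=2n^2+2\nu m+\nu^2/2$, and the first constraint reads
\be\label{con2}
HK+\tfrac14K^2=\rho+s^2+n^2+\tau^2+\nu m+\tfrac14\nu^2 .
\en

Except in type II, the eigenvalue $-\nu$ is simple, so $e_1$ depends smoothly on $t$. Differentiating $Ne_1=-\nu e_1$ with (\ref{Ndot}) gives
\[
\dot e_1=\Omega\equiv-(N_\perp+\nu)^{-1}(N_\perp-\nu)\tau .
\]
Thus $|\Omega|\le|\tau|$, and $\Omega=-\tau$ if $\nu=0$. We carry the other two axes along by $\dot e_A=-\Omega_Ae_1$. In this frame, Eqs.~(\ref{ricci}), (\ref{kdot}) and (\ref{Ndot}) give
\begin{gather}
\dot\theta+\theta^2=\rho-R,\qquad
\dot H+\theta H=P_1+2n^2-\tfrac12\nu^2+2\,\Omega\cdot\tau,\label{Hdot}\\
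\dot s+\theta s=\pi-(2m+\nu)\,n+\zeta,\qquad|\zeta|\le\tau^2,\label{sdot}\\
\dot n=-Hn+2ms,\qquad\dot m=-Hm+2\,n\cdot s,\qquad\dot\nu=(H-K)\nu .\label{ndot}
\end{gather}
The term $\zeta$ is the trace-free part of $-\Omega_A\tau_B-\Omega_B\tau_A$, and comes from the rotation of the frame. Define a length $b$ by $\dot b=Hb$ and $b(t_0)=1$. From (\ref{ndot}),
\be\label{first}
m^2-n^2\propto b^{-2},\qquad\nu\,(m^2-n^2)\propto V^{-1}.
\en

Type VI$_0$ is the simplest. Take $X=(3\theta-H)/2$, which satisfies $\theta\le X\le5\theta/3$. Using (\ref{Hdot}), the condition $P_1\ge-\rho$, and (\ref{con2}), we find
\be
\dot X+\theta X=\tfrac12(3\rho-P_1)+2n^2+\tau^2\le2HK+\tfrac12K^2=\tfrac25X^2-\tfrac25(H-K)^2 .
\en
Therefore $\dot X/X\le-(2\theta+H)/5$, and $X^5V^2b$ does not increase. Since $\theta^2/3\ge n^2-m^2$, Eq.~(\ref{first}) bounds $b\theta$ from below. It follows that $\theta^4V^2\le C$, and so $\rho V\le C$.

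Types II and VII$_0$ can be started together, in the parallel frame. The matrix $B=N/\tr N$ is nonnegative and has unit trace. Put $h=\tr(kB)$ and $X=\theta+h/3$, so that $8\theta/9\le X\le4\theta/3$. Equation (\ref{ricci}) gives $\tr(\Ric\,B)=-R$, because $N$ has rank at most two. Equations (\ref{kdot}) and (\ref{Ndot}) then give
\be
\dot h+\theta h=\tr(TB)+R+2\tr(k^2B)-2h^2,\qquad\dot m=(2h-\theta)\,m .
\en
The DEC implies $\tr(TB)\le\rho$. With (\ref{con}) we obtain
\be
\dot X+\theta X\le\tfrac23\left\{\theta^2-\tr\big[k^2(1-B)\big]-h^2\right\}.
\en
At a given instant, write $1-B=E+B'$, where $E$ projects on $e_1$. The matrix $B'$ is also nonnegative with unit trace. Put $h'=\tr(kB')$, so that $\theta=H+h+h'$. The Cauchy--Schwarz inequality gives $\tr(k^2E)\ge H^2$ and $\tr(k^2B')\ge h'^2$. Hence
\be\label{key}
\dot X+\theta X\le\tfrac43\,(Hh+Hh'+hh').
\en

In type II we insert $Hh'\le(\theta-h)^2/4$ in (\ref{key}), with the result
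\be
\dot X+\theta X\le\tfrac13(\theta-h)(\theta+3h)=\tfrac38X^2-\tfrac1{24}(\theta-5h)^2 .
\en
Because $X=7\theta/6+\dot m/6m$, the quantity $X^{16}V^9/m$ does not increase. Here $m=|n|\le\theta$, so $\theta^{15}V^9\le C$. This gives $\rho V^{6/5}\le C$.

In types VII$_0$ and VIII the variables $s$ and $n$ can oscillate rapidly. As in the perfect fluid and vacuum cases~\cite{WHU,Ring}, we remove the oscillation by a small change of variables. Equations (\ref{sdot}) and (\ref{ndot}) show that $u=n\cdot s/m$ satisfies
\be\label{udot}
\dot u+\theta u=2s^2-2u^2-\Big(2+\frac\nu m\Big)n^2+\frac{n\cdot(\pi+\zeta)}{m}.
\en
Put $\varepsilon=\theta/m$ and $e=\rho+s^2+n^2\le\theta^2/3$, and suppose that $\varepsilon\le1/2$. The constraint (\ref{con2}) gives $\nu\le\varepsilon\theta$ and $|n|\le m/2$. The second constraint in (\ref{con}) gives $|(N_\perp+\nu)\tau|\le|j|\le\rho$, so that $|\tau|\le2\rho/m$. Consequently
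\be\label{fast}
\tau=O(\varepsilon\theta),\qquad\tau^2=O(\varepsilon^2e),\qquad u=O(\varepsilon e/\theta),\qquad
\dot u=2(s^2-n^2)+O(\varepsilon e),
\en
with numerical implied constants. In each of the two types we must first show that $\varepsilon$ becomes small.

For type VII$_0$, keep $X=\theta+h/3$ and let $L=2\theta/3-H/2$. Direct expansion gives
\be
18XL-24(Hh+Hh'+hh')=3H^2+16h^2+12h'^2-8Hh-9Hh'+4hh' .
\en
The leading principal minors of this quadratic form are $3$, $32$ and $120$. The form is thus positive definite, and at least $\delta\theta^2$. By (\ref{key}),
\be
\frac{d}{dt}\ln\big(XV^{1/3}b^{1/2}\big)=\frac{\dot X+\theta X}{X}-L\le-\delta\theta .
\en
Hence $\theta^2V^{2/3}b\le CV^{-\delta}$. By (\ref{first}), $mb$ is bounded below. In terms of $G=\theta V^{2/3}$ we have therefore shown that
\be\label{epsG}
\varepsilon\,G\le CV^{-\delta}.
\en

Fix a large $V_1>V(t_0)$. For $V\le V_1$, $G$ is bounded because $\theta$ decreases. Suppose that $V>V_1$ and $G>1$ at a time $t$. Let $t'$ be the last earlier time at which $V=V_1$ or $G=1$. On $[t',t]$, Eq.~(\ref{epsG}) gives $\varepsilon\le CV^{-\delta}$, which is small by the choice of $V_1$. On this interval $\tilde\theta=\theta+u/2$ equals $\theta[1+O(\varepsilon)]$, and (\ref{Hdot}) and (\ref{fast}) give
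\be
\dot{\tilde\theta}+\theta\tilde\theta=e+O(\varepsilon\theta^2)\le\tfrac13\theta^2+O(\varepsilon\theta^2).
\en
Thus $d\ln(\tilde\theta V^{2/3})/dt\le C\varepsilon\theta\le CV^{-1-\delta}\dot V$. The integral of the right-hand side is bounded, so $G(t)\le CG(t')\le C$. We conclude that $\rho V^{4/3}\le G^2/3\le C$.

For type VIII, let $Z=H-\theta/3+u$, so that $|Z|\le C|\sigma|$. Equations (\ref{Hdot}) and (\ref{udot}) give
\be
\dot Z+\theta Z\le-\tfrac23(n^2+\nu^2+\nu m)+C(\rho+|\sigma|^2)\le\tfrac13R+C(\rho+|\sigma|^2).
\en
Take $X=\theta+\lambda Z$ with a small constant $\lambda>0$. Eliminating $R$ with (\ref{fried}), we get
\begin{align}
\dot X+\theta X&\le\rho-(1-\tfrac13\lambda)R+C\lambda(\rho+|\sigma|^2)\nonumber\\
&\le(\tfrac23-\tfrac29\lambda)\,\theta^2-\tfrac12|\sigma|^2\le(\tfrac23-\tfrac19\lambda)\,\theta X .
\end{align}
The last step uses $C\lambda\theta|\sigma|\le\frac12|\sigma|^2+\frac12C^2\lambda^2\theta^2$. It follows that $\theta^3V\le CV^{-\lambda/3}$. Now $\nu m\le\theta^2/3$ by (\ref{con2}), while $\nu m^2V$ is bounded below by (\ref{first}). Therefore
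\be\label{epsVIII}
\varepsilon=\frac{\theta\,\nu m}{\nu m^2}\le C\theta^3V\le CV^{-\delta},
\en
and the estimates (\ref{fast}) hold, with $\varepsilon$ small, once $V$ exceeds some $V_1$.

In this range we follow the energy $e$ of the matter and the oscillation together. The exchange terms $\pm2\pi\cdot s$ in (\ref{rhodot}) and (\ref{sdot}) cancel, and so do the terms $\pm4m\,n\cdot s$ in (\ref{sdot}) and (\ref{ndot}). What remains is
\be
\dot e+\theta e=-He+\tfrac12(\rho-P_1)(2H-K)+K(n^2-s^2)+O(\varepsilon\theta e).
\en
Define
\be
\chi=\frac{\rho-P_1}{2e},\qquad Y=H+\tfrac12K,\qquad\tilde e=e+\tfrac12Ku,\qquad\tilde Y=Y+\tfrac12u .
\en
The DEC gives $0\le\chi\le1$. Moreover $\theta/3\le Y\le\theta$, $\tilde e=e[1+O(\varepsilon)]$ and $\tilde Y=Y[1+O(\varepsilon)]$. Since $\dot K=O(\theta^2)$, Eqs.~(\ref{con2}), (\ref{Hdot}) and (\ref{fast}) yield
\begin{align}
\dot{\tilde e}+\theta\tilde e&=e\,[-H+\chi(2H-K)]+O(\varepsilon\theta e),\\
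\dot{\tilde Y}+\theta\tilde Y&=Y^2-H^2-\chi e+O(\varepsilon\theta^2).
\end{align}
Combining them, we arrive at
\be
\frac{d}{dt}\ln\big(V\tilde Y\tilde e^{1/2}\big)=-\frac{(1-\chi)H^2+\chi\,(e+K^2/4)}{Y}+O(\varepsilon\theta).
\en
The first term is not positive, and the second has a bounded integral by (\ref{epsVIII}). As $\rho\le e\le C\tilde Y\tilde e^{1/2}$, we obtain $\rho V\le C$ for $V\ge V_1$. For $V\le V_1$ this bound follows from $\rho\le\theta(t_0)^2/3$. The proof of (\ref{resB}) is complete.

It remains to show that the exponents are optimal. We use comoving radiation with $T=\rho/3-2\eta\sigma$ and $\Sent=\Seq$. In types I and VII$_0$ the flat Friedmann model, which belongs to both, has constant entropy. For types II and VI$_0$ we use power-law solutions. Viscous solutions of this kind are known~\cite{BDS,RS}, and what we add is that their limiting members are extremal among all solutions.

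In type II take
\be
ds^2=-dt^2+t^{2p}(dx+qy\,dz)^2+t^{1+p}(dy^2+dz^2),\qquad q^2=11p^2+2p-1 .
\en
The field equations hold with
\be
\rho=\frac{(1-p)(1+3p)}{2t^2},\qquad T_{22}=T_{33}=\frac{1-9p^2}{2t^2},\qquad
\eta=\frac{(4p-1)(1+3p)}{(1-p)\,t}.
\en
The DEC and $\eta>0$ hold for $1/4<p\le1/3$. In type VI$_0$ take
\be
ds^2=-dt^2+t^2dx^2+t^{2p}\big(e^{2qx}dy^2+e^{-2qx}dz^2\big),\qquad q^2=3p^2 ,
\en
for which
\be
\rho=\frac{2p(1-p)}{t^2},\qquad T_{22}=T_{33}=\frac{2p^2}{t^2},\qquad\eta=\frac{p(4p-1)}{(1-p)\,t}.
\en
Now the two conditions hold for $1/4<p\le1/2$. In both families $V\propto t^{1+2p}$ and $\Sent\propto t^{2p-1/2}$. At the upper end points $\eta=1/t$, and we find $\Sent\propto V^{1/10}$ and $\Sent\propto V^{1/4}$, respectively. These two limiting metrics also occur with collisionless and with magnetic sources~\cite{CH2,LKW}.

In type VIII take the rotationally symmetric models, $s=n=\tau=0$, with $T=\mathrm{diag}(\rho,0,0)$. Equation (\ref{rhodot}) gives $\rho V\propto1/b$. These solutions exist for all later times, because $\theta$ decreases and controls $k$, and $V\to\infty$ because $\ddot V\ge0$. Equations (\ref{con2}), (\ref{Hdot}) and (\ref{ndot}) give exactly
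\be
Y^2=H^2+\rho+\nu m+\tfrac14\nu^2,\qquad
\frac{d}{dt}\ln\frac{Y^2}{\nu m}=-\frac{2H^2+\nu^2/2}{Y}.
\en
Choose initial data with $Y^2<4\nu m/3$. This inequality persists and implies $|H|<Y/2$, so $K>2H$. The stress then has Eckart's form with $\eta=\rho/(K-2H)>0$. Since $Y^2\ge\nu m$, the integral $\int H^2dt/\theta$ converges. The Cauchy--Schwarz inequality gives $|\ln b|\le C\,[\ln(V/V(t_0))]^{1/2}$. Hence $\Sent=V^{1/4-o(1)}$, and the exponent $1/4$ cannot be lowered.

The extremal solutions saturate the DEC, and their viscosity is prescribed rather than derived from a kinetic model. A particular fluid may therefore produce less entropy. As for the other Bianchi types, a type IX universe with the DEC and $P\ge0$ cannot expand forever~\cite{LW}. In class B, energy can flow into a comoving cell, and the bound on $\rho V$ fails. For example, the type V plane wave
\[
ds^2=-dt^2+t^2dx^2+(te^x)^{2r}(dy^2+dz^2)
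\]
contains null dust with $\rho=2r(1-r)/t^2$, and $\rho V\propto t^{2r-1}$ is unbounded for $1/2<r<1$. We have not determined the optimal exponents in class B, nor those for curved sections when $w\neq1/3$.

To summarize, the obstruction to entropy growth in the Kasner metric depends neither on the power-law form nor on Eckart's law. In type I the DEC limits the total gain to the factor (\ref{resA}), and for trace-free matter the entropy is bounded in type VII$_0$ as well. In types II, VI$_0$ and VIII the spatial curvature sustains the shear, and viscosity can produce entropy without limit while the DEC holds. The largest possible growth exponents are $1/10$, $1/4$ and $1/4$.

\end{document}
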